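\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\eps}{\epsilon}
\newcommand{\bmu}{\overline{\mu}}

\begin{document}

\title[Descendants of subcritical Stein manifolds]{Descendants of Subcritical Stein Manifolds from an Area Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of He's formula for the genus-$0$ one point correlators and descendants of a subcritical Stein manifold with $c_1=0$. The proof rests on a sharp inequality between the action of a holomorphic plane and its order of contact with a hypersurface. It needs no induction over handles and no analysis of holomorphic cylinders. Yau's computation of cylindrical contact homology, in complex dimension at least $3$, comes out as a consequence.
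\end{abstract}

\maketitle

\section{Introduction}

Symplectic field theory \cite{EGH} attaches invariants to a contact manifold and its fillings by counting punctured holomorphic curves. These counts can seldom be made explicit. Subcritical Stein manifolds are an exception, as was first shown by Yau. Below, homology has rational coefficients and $[k]$ raises degrees by $k$.

\begin{thm}[\cite{Yau}]\label{yau}
If $M^{2n}$, $n\geq2$, is a subcritical Stein manifold of finite type and $c_1(M)=0$, then the cylindrical contact homology of its boundary is
$$HC(\partial M)\cong\bigoplus_{m=0}^\infty H(M,\partial M)[2m-2].$$
\end{thm}

The isomorphism comes from a special contact form, whose Reeb orbits of low index are the iterates of circles labelled by the critical points of a Morse function. Bourgeois and Oancea \cite{BO} gave another proof through symplectic homology. Jian He then showed that the isomorphism can be read off from holomorphic planes in the filling. This is the theorem we reprove.

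\begin{thm}[{\cite[Theorem 1.3]{He}}]\label{main}
Suppose that $M^{2n}$, $n\geq3$, is a subcritical Stein manifold of finite type and that $c_1(M)=0$. There is a canonical isomorphism
$$\iota=(\iota_m)_{m\geq0}\colon HC(\partial M)\longrightarrow\bigoplus_{m=0}^\infty H(M,\partial M)[2m-2]$$
with the following property. For every class $a=[\sum c_i\gamma_i]$, every closed form $\theta$ with compact support and every $m\geq0$,
\begin{equation}\label{desc}
\sum_i c_i\int_{\M_{\gamma_i}}\ev^*(\theta)\wedge\psi^m=\frac1{m!}\langle\iota_m(a),[\theta]\rangle .
\end{equation}
Moreover, $\iota$ is induced by the identification of Reeb orbits with critical points that underlies Theorem \ref{yau}.
\end{thm}

In this statement:
\begin{itemize}
\item $\M_\gamma$ is the space of holomorphic planes in $M$ asymptotic to $\gamma$ and carrying one marked point;
\item $\ev$ is evaluation at that point, and $\psi$ is the first Chern class of the cotangent line there;
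\item \emph{canonical} means that $\iota$ commutes with the natural isomorphisms between the contact homologies of different contact forms.
\end{itemize}

The proof in \cite{He} has two substantial parts. The first is Yau's determination of the holomorphic cylinders of index one, through $S^1$-invariant transversality and a branched covering argument. The second is the construction of an almost complex structure on $M$ one handle at a time, where the shape of each handle depends on the monotonicity constants of the previous ones. The case $m=0$ is treated by the same method in \cite{He1}. The recursion of \cite{He2} reduces descendants to correlators, but leaves the correlators to be computed.

We use neither part. Write $M=M'\times\C$, and realize $\partial M$ as the hypersurface $\pi|z|^2=\eps h(x)$, where $h$ is a Morse function on $M'$. We show that a plane asymptotic to $\gamma$ which meets $M'\times\{0\}$ to order $l$ at $(x,0)$ satisfies
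\begin{equation}\label{key}
\int_\gamma\alpha\ \geq\ l\,\eps h(x),
\end{equation}
with equality only for vertical planes. It follows that the chain map defined by the descendants matches Reeb orbits bijectively with critical points. The contact differential is then forced to be the Morse differential, so Theorem \ref{yau} is not an input.

\begin{rmk}
Several ideas are borrowed. The thin split domains are due to Yau; see also \cite{Zhou}. From \cite{He} we take the description of descendants by ramification, the chain map to a Morse complex, the use of widely separated actions, and positivity of intersections with $M'\times\{0\}$. Inequality \eqref{key} is a global substitute for a lemma on ellipsoids in \cite{He}, whose proof is credited there to Lisi. Its vertical half is, for $l=1$, a classical bound for the $H^2$ norm of a holomorphic function \cite{ATU,Kob}. Its horizontal half absorbs a small Hamiltonian into the energy, in the spirit of \cite{SZ}. The collar in Lemma \ref{ext} is a formal version of complexifying a flow, a familiar device for the complex Monge--Amp\`ere equation. We do not revisit the other theorems of \cite{He}.
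\end{rmk}

Section 2 fixes the definitions and the foundational assumption, which is that of \cite{He}. Section 3 describes the contact form and deduces Theorem \ref{main} from Proposition \ref{tech}. That proposition is proved in Section 4.

\section{Contact Homology and Descendants}

Let $(M^{2n},\omega=d\lambda)$ be the completion of a Liouville domain with $c_1=0$. Denote its contact boundary by $(V,\alpha)$, the contact structure by $\xi$ and the Reeb field by $R$. On the end $[0,\infty)\times V$ we have $\lambda=e^t\alpha$. An almost complex structure on $\R\times V$ is \emph{cylindrical} if it is translation invariant, sends $\partial_t$ to $R$, and restricts to a $d\alpha$-compatible structure on $\xi$. We call $J$ on $M$ \emph{compatible} if it is $\omega$-compatible and is cylindrical for large $t$.

A Reeb orbit $\gamma$ has action $\A(\gamma)=\int_\gamma\alpha$ and index $\bmu(\gamma)=\mu_{CZ}(\gamma)+n-3$, computed in a trivialization of the canonical bundle. Assume that all indices are at least $2$. Then $HC(V)$ is the homology of the complex spanned by the good orbits, whose differential $\partial$ counts cylinders of index one in $\R\times V$. A cylinder with positive end $\gamma$ is weighted by the multiplicity of $\gamma$ divided by its own covering multiplicity. Planes in $\M_\gamma$ carry an asymptotic marker, so that these are also the weights with which cylinders appear in the boundary of $\M_\gamma$. We have $\dim\M_\gamma=\bmu(\gamma)+2$.

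Let $L\to\M_\gamma$ be the cotangent line at the marked point. The class $\psi^m$ is represented by taking successive zero sets of sections of $L,L^{\otimes2},\dots,L^{\otimes m}$, with weight $1/m!$. The sections must be \emph{coherent}: on a boundary stratum they are pulled back from the component that carries the marked point \cite{Fab,He}. The left side of \eqref{desc} is the integral of $\ev^*\theta$ over these zero sets, and we abbreviate it to $\int_{\M_a}\ev^*(\theta)\wedge\psi^m$.

\medskip
\noindent\textbf{Standing assumption.}
As in \cite{He}, the invariants are defined by an abstract perturbation scheme, which we take as given. It turns the compactified moduli spaces \cite{BEHWZ}, with or without constraints at the marked point, into oriented weighted branched manifolds of the expected dimension, with boundary given by breaking. A compactified moduli space that is empty, or consists of regular points, contributes its actual signed count.

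\begin{prop}\label{inv}
The number $\int_{\M_a}\ev^*(\theta)\wedge\psi^m$ depends only on $m$ and on the classes of $a$ and $\theta$. It is preserved by the natural isomorphisms between contact forms all of whose orbits have index at least $2$.
\end{prop}

\begin{proof}
Constrain the marked point to a compact cycle Poincar\'e dual to $\theta$, so that the descendant becomes a signed count. Such counts are compared by one dimensional moduli spaces. These arise by varying the choices in the filling, by raising the index of the orbit by one, or by stretching the neck to split off a cobordism between two contact forms. An end of such a space is a building whose pieces are all rigid. A plane without marked point moves in a family of dimension $\bmu\geq2$, so it is not one of the pieces. Hence only cylinders break off. They are counted by $\partial$ or by the cobordism map, and the claims follow.
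\end{proof}

Since $H(M,\partial M)$ is dual to compactly supported cohomology, we may \emph{define} $\iota$ by formula \eqref{desc}. It is canonical by Proposition \ref{inv}. The content of Theorem \ref{main} is that this map is an isomorphism and is given by Yau's identification.

\section{Split Weinstein Manifolds}

By Cieliebak's theorem \cite{Cie,CE}, a subcritical Stein manifold of finite type is deformation equivalent to a product $M'\times\C$ with $M'$ Stein of finite type. Deformations do not change the exact symplectomorphism type. After a further Weinstein homotopy, the Liouville field $Y'$ of $(M',\lambda')$ is gradient-like for an exhausting Morse function $f$ with $f(p)=\ind(p)$ at every critical point \cite{CE}. All these indices are at most $n-1$. Write $\omega'=d\lambda'$, fix an $\omega'$-compatible $J'$, and put
$$M=M'\times\C,\qquad\lambda=\lambda'+\pi|z|^2d\varphi,\qquad J_0=J'\oplus i,$$
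where $\varphi=\frac1{2\pi}\arg z$. The circle acts on $M$ by rotating $z$.

Fix an integer $N\geq2$. It suffices to prove the theorem in degrees below $N$. Let
$$h=(N+1)^{n-f}-1,\qquad W=\{h\geq0\}\subset M'.$$
We use only the following features of $h$. The field $Y'$ is gradient-like for $-h$, the set $W$ is compact, and the critical values are positive, depend only on the index $\ind$ of $-h$, and satisfy
\begin{equation}\label{gap}
h(q)>Nh(p)\quad\text{whenever }\ind(q)<\ind(p).
\end{equation}
For $\eps>0$ set
$$F=\pi|z|^2-\eps h,\qquad K=\{F\leq0\},\qquad V=\partial K,\qquad\alpha=\lambda|_V .$$
On $V$ the Liouville field $Y$ of $\lambda$ satisfies
$$dF(Y)=\eps\,(h-dh(Y'))\geq c\,\eps,\qquad c=\min_W\,(h-dh(Y'))>0 .$$
So $M$ is the completion of $K$. With the convention $\iota_{X_F}\omega=-dF$, the Reeb field is a positive multiple of
$$X=X_F=\partial_\varphi-\eps X_h,$$
and $\alpha(X)=dF(Y)$. The circle $\gamma_p\subset V$ above a critical point $p$ is a Reeb orbit, and its $m$-th iterate has action $\A(\gamma_p^m)=m\eps h(p)$. Put
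$$d(p,m)=2m+2n-4-\ind(p).$$
Note that $d(p,m)\geq2m$, because $n\geq3$. The next lemma is a version of Yau's description of the Reeb dynamics.

\begin{lem}\label{reeb}
For small $\eps$ there is $T_1\geq N$ with the following properties. The orbits $\gamma_p^m$ with $m\leq T_1$ are nondegenerate and good, and $\bmu(\gamma_p^m)=d(p,m)$. Every other orbit has index greater than $N$ and action greater than $N\eps\max h$. In particular, all indices are at least $2$.
\end{lem}

\begin{proof}
Choose a complex volume form $\Omega'$ on $M'$ and let $\Omega=\Omega'\wedge dz$. A Lagrangian subspace $\Lambda\subset TM$ has a phase $\frac1{2\pi}\arg(\Omega|_\Lambda)^2\in\R/\mathbb Z$. The linearized flow of $\partial_\varphi$ increases every phase at speed $2$. That of $\eps X_h$ changes phases at speed $O(\eps)$, uniformly over $W$. So for small $\eps$ the flow of $X$ increases phases at speed greater than $1$. Along a closed orbit, the total change of phase of a Lagrangian subspace of $TV$ differs from $\mu_{CZ}$ by at most a constant $c_n$ depending only on $n$ \cite{RS}. Thus an orbit of $X$ of period $T$ has $\bmu\geq T-c_n$ and $\A\geq c\eps T$. Take any $T_1\geq\max(N+c_n,\,N\max h/c)$.

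The periods of the nonconstant closed orbits of $X_h$ in $W$ have a positive lower bound \cite{Yorke}. Hence, for small $\eps$, an orbit of $X$ of period at most $T_1$ projects to a critical point $p$, and so equals some $\gamma_p^m$. Its return map is the time $m\eps$ flow of the linearization of $-X_h$ at $p$. For small $\eps$ this map has no eigenvalue $1$ and no negative eigenvalue, and it contributes $n-1-\ind(p)$ to $\mu_{CZ}$. The rotation of $z$ contributes $2m$.
\end{proof}

Choose a metric for which the negative gradient flow of $f$ is Morse--Smale. Let $U_q\subset M'=M'\times\{0\}$ be the unstable manifold of $q$, and let $S_q\subset M$ be the product of its stable manifold with $\C$. The $U_q$ span a complex computing $H(M)$. The $S_q$ span the dual complex, which computes $H(M,\partial M)$; call its differential $d_{\rm Morse}$. Orient so that $S_p\cdot U_q=\delta_{pq}$ for critical points of equal index. As $f$ is self-indexing, these based complexes do not depend on the gradient-like field. On the closure of $U_q$ we have $h\geq h(q)$, with equality only at $q$.

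Suppose that $J=J_0$ on $K$. Write a plane as $u=(v,P)\colon\C\to M'\times\C$, with marked point $0$. The function $P$ is holomorphic wherever $u$ lies in $K$. For $l\geq1$ define
$$\M_\gamma(q,l)=\{u\in\M_\gamma:\ v(0)\in U_q,\ \ P\text{ vanishes to order at least }l\text{ at }0\}.$$
The constraint has codimension $2n-\ind(q)+2(l-1)$, so the expected dimension is $\bmu(\gamma)-d(q,l)$. The compactification $\overline\M_\gamma(q,l)$ allows both holomorphic buildings and broken gradient lines.

\begin{prop}\label{tech}
For small $\eps$ there is a compatible $J$, equal to $J_0$ on $K$, with the following property. If $d(p,m)=d(q,l)\leq N$, then $\overline\M_{\gamma_p^m}(q,l)$ is empty unless $(q,l)=(p,m)$. In that case it is one regular point without automorphisms.
\end{prop}

\begin{rmk}
The long orbits in Lemma \ref{reeb} may be degenerate, but this is harmless. The bounds on their index and action are $C^2$-open conditions on $F$. So a small generic perturbation of $V$ away from the circles $\gamma_p$ makes all orbits nondegenerate and preserves the lemma. By compactness and regularity, the conclusion of Proposition \ref{tech} also survives a small change of $\alpha$ and of $J$ on the end. We therefore work with the unperturbed data.
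\end{rmk}

\begin{proof}[\emph{\textbf{Proof of Theorem \ref{main}}}]
Take $J$ from Proposition \ref{tech}, and work in degrees at most $N$. For each $l\geq1$ take a copy of the complex of stable manifolds, with generators $S_q^l$ of degree $d(q,l)=\dim S_q+2l-4$. Define
$$\Psi(\gamma)=\sum_{d(q,l)=\bmu(\gamma)}\#\M_\gamma(q,l)\ S_q^l .$$
As in Proposition \ref{inv}, a one dimensional space $\M_\gamma(q,l)$ has two kinds of ends. Either a cylinder breaks off, or $v(0)$ reaches the boundary of $U_q$. Hence $\Psi\circ\partial=\pm d_{\rm Morse}\circ\Psi$.

By Lemma \ref{reeb}, the $\gamma_p^m$ are the only generators of the contact complex in our range. By Proposition \ref{tech}, $\Psi(\gamma_p^m)=\pm S_p^m$, and we orient $\gamma_p^m$ to make the sign positive. So $\Psi$ is an isomorphism of complexes. In degrees below $N$ it induces an isomorphism
$$\Psi_*\colon HC(V)\longrightarrow\bigoplus_{m=0}^\infty H(M,\partial M)[2m-2],$$
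where the $m$-th summand is the copy $l=m+1$. This is the identification of $\gamma_p^{m+1}$ with $p$ by which the isomorphism of Theorem \ref{yau} is defined in \cite{He}.

It remains to show that $\Psi_*=\iota$. Over the planes with $u(0)$ in the interior of $K$, the derivative $P'(0)\,dw$ is a section of $L$. Where $P'(0),\dots,P^{(k-1)}(0)$ vanish, $P^{(k)}(0)\,dw^k$ is a section of $L^{\otimes k}$. These sections depend only on the germ of $u$ at the marked point, so they are coherent. Thus $m!\,\psi^m$ is represented there by $P'(0)=\dots=P^{(m)}(0)=0$. Let $\sum b_qU_q$ be a cycle Poincar\'e dual to $\theta$, and let $a=[\sum c_{p,l}\gamma_p^l]$. Then
\begin{align*}
m!\int_{\M_a}\ev^*(\theta)\wedge\psi^m
&=\sum_{p,l,q}c_{p,l}\,b_q\,\#\M_{\gamma_p^l}(q,m+1)\\
&=\sum_pc_{p,m+1}\,b_p=\Big\langle\sum_pc_{p,m+1}S_p,\ [\theta]\Big\rangle .
\end{align*}
So $\iota=\Psi_*$ in degrees below $N$. The map $\iota$ does not depend on $N$, and $N$ is arbitrary.
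\end{proof}

\section{Proof of Proposition \ref{tech}}

The split structure $J_0$ is not cylindrical along $V$. We first extend it from $K$ in such a way that the part of a plane outside $K$ can only add to its action. This step works for every $\eps$. We identify the closure of $M\setminus K$ with $[0,\infty)\times V$ by the Liouville flow.

\begin{lem}\label{ext}
There are a smooth, $S^1$-invariant, compatible $J$ with $J=J_0$ on $K$, and a submersion $\Pi\colon[0,\infty)\times V\to V$ equal to the projection for $t=0$ and for large $t$, such that:
\begin{enumerate}
\item the plane field $\F=\ker\Pi^*d\alpha$ is $J$-invariant, and $\Pi^*d\alpha(\zeta,J\zeta)>0$ for $\zeta\notin\F$;
\item $\Pi$ maps $[0,\infty)\times\gamma_p$ to $\gamma_p$ for every critical point $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The equations
$$\partial_s\Phi'=\eps J'\,d\Phi'(X_h),\qquad\Phi'(0,x)=x$$
determine recursively the coefficients of a formal series $\Phi'(s,x)=\exp_x\big(\sum_{k\geq1}s^ka_k(x)\big)$. All the $a_k$ vanish at the zeros of $X_h$. Borel's lemma gives a smooth map $\Phi'$ with this Taylor series and with $\Phi'(s,p)=p$ at the critical points. For $(x,z)\in V$ put
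$$\Phi(s,x,z)=(\Phi'(s,x),e^{2\pi s}z).$$
Then $\partial_s\Phi=-J_0\,d\Phi(X)$ to infinite order at $s=0$. In particular $\partial_s\Phi=\nabla F$ along $V$, so $\Phi$ is an equivariant outer collar of $V$. Let $\Pi_0$ be its projection to $V$. The kernel of $\Pi_0^*d\alpha$ is spanned by $\partial_s\Phi$ and $d\Phi(X)$. It is therefore $J_0$-invariant to infinite order along $V$.

For small $\delta>0$ choose $\chi\colon[0,\infty)\to[0,\delta]$ with $\chi(t)=t$ near $0$, $\chi(t)=0$ for $t\geq\delta$, and $|\chi'|\leq1$. Define
$$\Pi(t,y)=\Pi_0(\chi(t),y).$$
This map satisfies (2). For $t\leq\delta$, its differential is within $O(\delta)$ of the linear map
$$a\,\partial_t+w\longmapsto w+a\,k\,b(y)\qquad(w\in T_yV),$$
where $k=\chi'(t)\in[-1,1]$ and $b=\partial_t\Pi_0|_{t=0}$. The pullback of $d\alpha$ by this linear map has kernel $\langle\partial_t-kb,R\rangle$. At $t=0$ the kernel is symplectic, since $\omega(\partial_t-kb,R)=1$. Its $\omega$-complement lies in $TV$, where the pullback equals $\omega$. So for small $\delta$ the map $\Pi$ is a submersion, $\F$ is symplectic, and $\Pi^*d\alpha=\omega+O(\delta)$ on $\F^\omega$ for $t\leq\delta$. For $t\geq\delta$ we have $\F=\langle\partial_t,R\rangle$ and $\F^\omega=\xi$, and $\Pi^*d\alpha=e^{-t}\omega$ on $\xi$.

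Choose an invariant cylindrical structure $J_1$. Choose an invariant metric equal to $\omega(\cdot,J_0\cdot)$ for $t\leq1$ and to $\omega(\cdot,J_1\cdot)$ for $t\geq2$. By polar decomposition, it determines $\omega$-compatible complex structures on $\F$ and on $\F^\omega$. Let $J$ be their sum. This construction depends smoothly on $\F$, and it returns $J_i$ wherever the metric is $\omega(\cdot,J_i\cdot)$ and $\F$ is $J_i$-invariant. Hence $J=J_1$ for $t\geq2$, and $J$ agrees with $J_0$ to infinite order along $V$. Finally, $J$ is bounded independently of $\delta$ for $t\leq\delta$. So $\Pi^*d\alpha$ tames $J$ on $\F^\omega$ once $\delta$ is small, which gives (1).
\end{proof}

Fix this $J$. Three consequences will be used.

First, $\{z=0\}$ is the fixed set of the circle action, so it is a $J$-complex hypersurface. The same holds in the symplectization.

Second, by (2) the vertical plane $\{p\}\times\C$ is tangent to $\F$ outside $K$, so it is $J$-holomorphic. Uniformize it equivariantly by a map $u_1$ which takes the unit disk $D$ onto its part in $K$. Put $u_m(w)=u_1(w^m)$.

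Third, extend $\Pi$ by the identity on $K$, and apply Stokes' theorem to the Lipschitz map $\Pi\circ u$. By (1), every holomorphic plane $u$ asymptotic to $\gamma$ satisfies
\begin{equation}\label{stokes}
\A(\gamma)=\int_{u^{-1}(K)}u^*\omega+\int_{u^{-1}(M\setminus K)}u^*\Pi^*d\alpha\ \geq\ \int_{u^{-1}(K)}u^*\omega .
\end{equation}

\begin{lem}\label{area}
Let $\eps$ be small and $1\leq l\leq N$. Let $u=(v,P)$ be a holomorphic plane asymptotic to $\gamma$. Suppose that $x=v(0)$ has $h(x)>0$ and that $P$ vanishes to order at least $l$ at $0$. Then $\A(\gamma)\geq l\eps h(x)$, and equality forces $v$ to be constant near $0$.
\end{lem}

\begin{proof}
Let $-\sigma<0$ be a regular value of $F\circ u$ close to $0$. Let $\Sigma$ be the component of $\{F\circ u\leq-\sigma\}$ containing $0$. It is a compact domain on which $v$ and $P$ are both holomorphic. Put $E=\int_\Sigma v^*\omega'$.

Let $\rho\leq0$ be the Green function of $\Sigma$, which vanishes on $\partial\Sigma$ and has the singularity $\frac1{2\pi}\log|w|$ at $0$. Away from the finitely many critical points of $\rho$ there are local holomorphic coordinates $\rho+i\tau$ with $d\tau=*d\rho$. The form $d\tau$ has total mass $1$ on every regular level $\Gamma_s=\{\rho=s\}$. Write $\langle g\rangle=\int_{\partial\Sigma}g\,d\tau$.

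We first estimate $P$. The function $\pi|P|^2e^{-4\pi l\rho}$ is locally the squared modulus of a holomorphic function, even at $0$. So it is subharmonic, and its flux through $\partial\Sigma$ is nonnegative. That flux is
$$\int_{\partial\Sigma}*d(\pi|P|^2)-4\pi l\,\langle\pi|P|^2\rangle,$$
and the first term is $4\pi$ times the area of $P$. Since $\pi|P|^2=\eps h(v)-\sigma$ on $\partial\Sigma$, we obtain
\begin{equation}\label{vert}
\int_\Sigma P^*\omega_\C\ \geq\ l\,\big(\eps\langle h\circ v\rangle-\sigma\big).
\end{equation}

Next we estimate $v$. Let $\beta=-dh\circ J'$. There is a constant $C$, independent of $\eps$, such that every loop $\ell$ in $W$ satisfies
$$\Big|\int_\ell\beta\Big|\leq C\,{\rm length}(\ell)^2.$$
Indeed, a short loop lies in a chart, where we may subtract from $\beta$ a form with constant coefficients. For a long loop the obvious linear bound suffices. Now $*d(h\circ v)=v^*\beta$, because $v$ is holomorphic. Summing over the components of $\Gamma_s$ and using the Cauchy--Schwarz inequality gives
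$$\Big|\int_{\Gamma_s}*d(h\circ v)\Big|\leq C\Big(\int_{\Gamma_s}|\partial_\tau v|\,d\tau\Big)^2\leq C\int_{\Gamma_s}|\partial_\tau v|^2d\tau .$$
Green's formula and the identity $v^*\omega'=|\partial_\tau v|^2d\rho\wedge d\tau$ then give
\begin{equation}\label{hor}
\langle h\circ v\rangle-h(x)=\int_{-\infty}^0\Big(\int_{\Gamma_s}*d(h\circ v)\Big)ds\ \geq\ -CE .
\end{equation}

Assume $\eps\leq1/(2NC)$. Combining \eqref{stokes}, \eqref{vert} and \eqref{hor}, we find
$$\A(\gamma)\ \geq\ E+l\,(\eps h(x)-\eps CE-\sigma)\ \geq\ l\eps h(x)+\tfrac12E-l\sigma .$$
As $\sigma$ decreases to $0$, the domain $\Sigma$ grows and $E$ does not decrease. Both claims follow.
\end{proof}

Regularity is the infinitesimal form of the same inequality.

\begin{lem}\label{reg}
For small $\eps$ and $m\leq N$, the plane $u_m$ is a regular point of $\M_{\gamma_p^m}(p,m)$.
\end{lem}

\begin{proof}
The expected dimension is zero. So it suffices to show that every solution $\zeta$ of the linearized problem is an infinitesimal reparametrization. Define $\eta\colon\C\to T_pM'$ as the $M'$-component of $\zeta$ on $D$, and as the $M'$-component of $d\Pi(\zeta)$ outside $D$. The two definitions agree on $\partial D$, since $\ker d\Pi$ is vertical along $\{p\}\times\C$. The map $\eta$ decays exponentially on the cylindrical end, it is holomorphic on $D$, and $\eta(0)\in T_pU_p$.

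Near $\gamma_p$, use $(x,\varphi)$ as coordinates on $V$, and consider the $TM'$-valued $1$-form $\Theta=dx+\eps X_h\,d\varphi$. Then
\begin{equation}\label{theta}
\omega'(\Theta\,\cdot,\Theta\,\cdot)=\omega'+\eps\,dh\wedge d\varphi=d\alpha .
\end{equation}
By Lemma \ref{ext}(1), the form $\Pi^*\Theta$ is complex linear with respect to $J$ and some $\omega'$-tame complex structure on its target. So its pullback by a holomorphic map is complex linear. This pullback vanishes for $u_m$. Linearizing, we see that outside $D$ the form
$$\Theta_1=d\eta+\eps\,X_Q(\eta)\,\nu$$
is complex linear. Here $Q$ is the quadratic part of $h$ at $p$, and $\nu$ is the closed form $u_m^*\Pi^*d\varphi$. Therefore $\omega'(\Theta_1\cdot,\Theta_1\cdot)\geq0$, with equality only where $\Theta_1=0$. By \eqref{theta} for $Q$, this $2$-form is the differential of $\eta^*\lambda_p+\eps Q(\eta)\nu$, where $\lambda_p$ is a linear primitive of $\omega'$ on $T_pM'$. Stokes' theorem on $\C\setminus D$ gives
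\begin{equation}\label{second}
0\ \geq\ \int_{\partial D}\big(\eta^*\lambda_p+\eps Q(\eta)\nu\big)=\int_D\eta^*\omega'+m\eps\,\langle Q(\eta)\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\partial D$.

Write $\eta=\eta(0)+\eta_1$ on $D$. The power series of $\eta_1$ shows that $\langle\eta_1\rangle=0$ and $\int_D\eta^*\omega'\geq\pi\langle|\eta_1|^2\rangle$. So the right side of \eqref{second} is at least
$$m\eps\,Q(\eta(0))+\big\langle\pi|\eta_1|^2+m\eps\,Q(\eta_1)\big\rangle .$$
The form $Q$ is positive definite on $T_pU_p$, and $\pi|\cdot|^2+m\eps Q$ is positive definite for small $\eps$. Hence $\eta=0$ on $D$. Then \eqref{second} is an equality, so $\Theta_1=0$ outside $D$. Along each ray this is a linear ordinary differential equation for $\eta$, so $\eta\equiv0$.

Thus $\zeta$ is tangent to the vertical plane. In the coordinate given by $u_1$, it is an entire function of growth $O(|w|^m)$ that vanishes to order $m$ at $0$. It is therefore a multiple of $w^m$, which comes from rescaling $w$.
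\end{proof}

\begin{proof}[\emph{\textbf{Proof of Proposition \ref{tech}}}]
Choose $\eps$ small enough for Lemmas \ref{reeb}, \ref{area} and \ref{reg}, and take $J$ from Lemma \ref{ext}. Let $d(p,m)=d(q,l)\leq N$, so that $l,m\leq N$. Consider any building in $\overline\M_{\gamma_p^m}(q,l)$.

By exactness, every nonconstant component has a positive puncture. The building has genus zero, one top puncture and one marked point. Hence each component has exactly one positive puncture, and there are no constant components. The marked point lies on a plane $u=(v,P)$ in $M$, and $x=v(0)$ lies in the closure of $U_q$. Every orbit in the building has action at most $m\eps h(p)$. By Lemma \ref{reeb}, each is an iterate of a circle above a critical point. Say that $u$ is asymptotic to $\gamma_r^k$.

The intersection number of a component with $\{z=0\}$ is the multiplicity of its positive end minus the total multiplicity of its negative ends. Intersections with a complex hypersurface are positive \cite[\S7]{CM}, and the marked point contributes at least $l$. Therefore $l\leq k\leq m$. Since $d(p,m)=d(q,l)$, this gives $\ind(q)\leq\ind(p)$. On the other hand, Lemma \ref{area} gives
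\begin{equation}\label{chain}
m\eps h(p)\ \geq\ \A(\gamma_r^k)\ \geq\ l\eps h(x)\ \geq\ l\eps h(q).
\end{equation}
By \eqref{gap}, this rules out $\ind(q)<\ind(p)$. So the two indices agree, $l=m$, and $h(q)=h(p)$. All three inequalities in \eqref{chain} are then equalities.

The first equality says that the upper levels have no $d\alpha$-energy and end on the single orbit $\gamma_r^k$. They would be trivial cylinders, so by stability they are absent. The third equality says that $x=q$, so there is no broken gradient line. The second says that $v\equiv q$ near $0$. By unique continuation, $u$ takes values in $\{q\}\times\C$, and hence $q=p$. Thus $u$ is the composition of $u_1$ with a polynomial of degree $m$ that vanishes to order $m$ at $0$. Up to reparametrization, $u=u_m$.

Conversely, $u_m$ belongs to $\M_{\gamma_p^m}(p,m)$, and it is regular by Lemma \ref{reg}. Its $m$ deck transformations permute its $m$ asymptotic markers simply transitively. So it defines exactly one point, with trivial automorphism group.
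\end{proof}

\end{document}
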